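# Stochastic degenerate parabolic–hyperbolic equations with mixed boundary conditions: well-posedness without nondegeneracy and with measurable boundary data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove well-posedness of the mixed zero-flux/Dirichlet problem of Frid, Li, Marroquin, Nariyoshi and Zeng with no nondegeneracy condition on the kinetic symbol. The flux is Lipschitz, the diffusion matrix is bounded, measurable and of arbitrary rank, and the noise coefficient is 1/2-Hölder. The Dirichlet data are merely measurable and only have to be noncharacteristic. We also prove uniqueness among measure-valued solutions and $L^1$ stability with respect to the boundary data. An example shows that this stability can fail at characteristic data.

## 1. Introduction and results

Let $O=O'\times O''\subset\mathbb R^{d'}\times\mathbb R^{d''}=\mathbb R^d$ have outer normal $\nu$. Put $\Gamma_N=\partial O'\times O''$ and $\Gamma_D=O'\times\partial O''$. Let $Q,\Sigma_N,\Sigma_D$ be the products of $(0,T)$ with $O,\Gamma_N,\Gamma_D$. We study
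$$
\begin{gathered}
du+\operatorname{div}A(u)\,dt=D^2_{x''}:B(u)\,dt+\sum_k g_k(u)\,d\beta_k\quad\text{in }Q,\\
u(0)=u_0,\qquad A(u)\cdot\nu=0\ \text{ on }\Sigma_N,\qquad u=u_b\ \text{ on }\Sigma_D .
\end{gathered}\tag{1}
$$
The $\beta_k$ are independent Brownian motions for a complete right-continuous filtration. As in [1], solutions take values in an invariant interval, which we normalise to $[0,1]$. Write $a=dA/d\xi$, $b=dB/d\xi$ and $\sigma=b^{1/2}$.

### 1.1. Previous results

The best result on (1) known to us is Theorem 1.1 of Frid, Li, Marroquin, Nariyoshi and Zeng [1]. It gives existence, uniqueness, continuous paths, and $L^1$ contraction for equal Dirichlet data. It assumes that:

- $A\in C^2$, and the symbol $i(\tau+a(\xi)\cdot n)+n''\cdot b(\xi)n''$ is quantitatively nondegenerate;
- $b(\xi)$ is diagonal and comparable to $c(\xi)I$ with $c>0$ a.e., and $\sigma$ is Hölder with exponent greater than $1/2$;
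- the $g_k$ have square-summable $C^2$ bounds;
- the domains are smooth, and $u_b$ has one derivative in $t$, two in $x'$ and four in $x''$.

Nondegeneracy is used for existence, through an averaging lemma, and for uniqueness, through a strong trace theorem. It is also assumed in the first-order stochastic case [2] and in the deterministic predecessors [4, 5]. The pure Dirichlet problem is treated in [3].

Strong traces without nondegeneracy are known for deterministic first-order equations [6, 7], and at the initial time for stochastic first-order equations [8]. The condition needed for interior regularity was weakened, but not removed, in [9]. These results do not cover (1).

### 1.2. Hypotheses and definitions

Throughout we assume the following.

- **(H1)** $O'$ is bounded and Lipschitz, and $O''$ is bounded and $C^2$. Either factor may be absent.
- **(H2)** $A:[0,1]\to\mathbb R^d$ is Lipschitz, and its $x'$-components vanish at $0$ and $1$.
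- **(H3)** $B$ is Lipschitz and symmetric, with $b\ge0$.
- **(H4)** $g:[0,1]\to\ell^2$ satisfies $|g(r)-g(s)|^2\le C|r-s|$ and $g(0)=g(1)=0$.

The vanishing conditions are those of [1]. Subtracting a constant, we take $A(0)=0$. *Data* are an $\mathcal F_0$-measurable $u_0$ and a predictable $u_b$, both jointly measurable with values in $[0,1]$.

We call $u_b$ **noncharacteristic** if, a.e. on $\Omega\times\Sigma_D$,
$$\nu\cdot\big(B(k)-B(u_b)\big)\nu\ne0\qquad\text{for all }k\in[0,1]\setminus\{u_b\}.$$
If $\nu\cdot b(\xi)\nu>0$ a.e. on $\Gamma_D\times(0,1)$, as is the case in [1], then **every** datum is noncharacteristic. In general $b$ may vanish on whole intervals.

Regard $b$ and $\sigma$ as $d\times d$ matrices vanishing outside the $x''$ block, and extend $a,b,\sigma$ by zero outside $[0,1]$. Put
$$L\phi=a(\xi)\cdot\nabla\phi+b(\xi):D^2\phi.$$
A *Young measure* is a predictable family $\mu=\mu_{\omega,t,x}$ of probability measures on $[0,1]$. We write $f(\xi)=\mu((\xi,\infty))$, $\bar f=1-f$ and $f_0=1_{u_0>\xi}$. Brackets $\langle\cdot,\cdot\rangle$ denote integration over $(x,\xi)\in O\times\mathbb R$.

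The interior conditions require a random measure $m\ge0$ on $[0,T)\times O\times[0,1]$, with finite expected mass over compact subsets of $O$, such that:

**(K)** For every $\varphi\in C_c^\infty(O\times\mathbb R)$ and a.e. $(\omega,t)$,
$$
\langle f(t)-f_0,\varphi\rangle=\int_0^t\Big(\langle f,L\varphi\rangle+\tfrac12\langle\mu,|g|^2\partial_\xi\varphi\rangle\Big)ds+\sum_k\int_0^t\langle\mu,g_k\varphi\rangle\,d\beta_k-m(1_{[0,t]}\partial_\xi\varphi).
$$

**(P)** Almost surely, $m+2z\cdot\operatorname{div}_x(\sigma f)+|z|^2\mu\ge0$ in $\mathcal D'(Q\times\mathbb R)$ for all $z\in\mathbb R^d$.

For $\mu=\delta_u$, (P) is the usual chain rule together with the usual parabolic lower bound on $m$; see §2.

A *boundary chart* is an open set $U\Subset\mathbb R^{d'}\times O''$ near whose closure $O$ coincides with a Lipschitz epigraph $\mathcal G=\{x\cdot e>\gamma(x)\}$. Here $e\in\mathbb R^{d'}\times\{0\}$ is a unit vector, and $\gamma$ depends only on the part of $x'$ orthogonal to $e$. An *interior chart* is an open set $U\Subset O$. The boundary conditions are imposed in the strong sense:

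**(N)** For every boundary chart and every compact $S\subset\Gamma_N\cap U$,
$$\lim_{\varepsilon\to0}\frac1\varepsilon\int_0^\varepsilon\mathbb E\int_{(0,T)\times S}\mu_{t,x+se}\big(|A(\cdot)\cdot\nu(x)|\big)\,ds=0.$$

**(D)** 
$$\lim_{\varepsilon\to0}\frac1\varepsilon\int_0^\varepsilon\mathbb E\int_{\Sigma_D}\mu_{t,x-s\nu}\big(|\cdot-u_b(t,x)|\big)\,ds=0.$$

A **kinetic solution** of (1) is a function $u$ such that $\delta_u$ satisfies (K), (P), (N) and (D).

We also use a boundary formulation that involves no traces. Set
$$
I(\alpha,\phi,\eta)=\int_0^T\Big(\langle f1_{\xi>0},\eta'(\alpha'\phi+\alpha L\phi)\rangle+\tfrac\alpha2\langle\mu,\eta''|g|^2\phi\rangle\Big)dt+\sum_k\int_0^T\alpha\langle\mu,\eta'g_k\phi\rangle\,d\beta_k .
$$

**(E)** For all convex $\eta\in C^2[0,1]$, all $0\le\alpha\in C^1_c(0,T)$ and all $0\le\phi\in C^2(\bar O)$ vanishing on $\Gamma_D$, almost surely
$$
I(\alpha,\phi,\eta)+\int_{\Sigma_N}\alpha\phi\int_0^1\eta''|A\cdot\nu|\,d\xi-\int_{\Sigma_D}\alpha\,\partial_\nu\phi\int_0^{u_b}\eta'\,\nu\cdot b\nu\,d\xi\ \ge0 .
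$$
The $\Sigma_N$ term is that of Andreianov and Karimou Gazibo [10]. With $\eta=\pm\xi$, (E) contains the distributional zero-flux condition of [1].

### 1.3. Main results

**Theorem 1.** *Assume (H1)–(H4), and let $u_b$ be noncharacteristic.*

**(a)** *Problem (1) has a unique kinetic solution $u$. Its paths lie in $C([0,T];L^p(O))$ for all $p<\infty$. Its kinetic measure has finite expected mass if $u_b$ is the trace of an adapted $[0,1]$-valued element of $L^2(\Omega;H^1(Q))$.*

**(b)** *The measure $\delta_u$ is the only Young measure satisfying (K), (P) and (E).*

**(c)** *Let $v$ be a kinetic solution with data $v_0,v_b$. Put*
$$\Delta=\mathbb E\|(u_b-v_b)_+\|_{L^1(\Sigma_D)},\qquad \theta(\lambda)=\big|\{(x,\xi)\in\Gamma_D\times(0,1):\nu\cdot b(\xi)\nu<\lambda\}\big|.$$
*For all $t\in[0,T]$ and $\lambda\in(0,1]$,*
$$
\mathbb E\|(u-v)_+(t)\|_{L^1}\le\mathbb E\|(u_0-v_0)_+\|_{L^1}+C\Big(\lambda+\theta(\lambda)+\frac\Delta\lambda\Big),\tag{2}
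$$
*where $C$ depends only on $O,T,\|a\|_\infty,\|b\|_\infty$. If $u_b\le v_b$, the term $C(\cdots)$ can be omitted.*

**(d)** *If data $(u_0^j,u_b^j)$, with $u_b^j$ noncharacteristic, converge to $(u_0,u_b)$ in $L^1(\Omega\times O)\times L^1(\Omega\times\Sigma_D)$, then $\sup_t\mathbb E\|u^j(t)-u(t)\|_{L^1}\to0$.*

If $\theta(\lambda)\le C\lambda^\kappa$ with $0<\kappa\le1$, then (2) gives Hölder dependence on $u_b$ with exponent $\kappa/(1+\kappa)$.

Each of the following is covered by Theorem 1 and excluded in [1]:

- the sedimentation flux $A(u)=u(1-u)\mathbf c$, with $\mathbf c$ constant and $d'\ge2$;
- the rank-one diffusion $b(\xi)=(1,\xi)\otimes(1,\xi)$;
- the noise $\sqrt{u(1-u)}\,d\beta$;
- boundary data with jumps.

Under the hypotheses of [1], the solution constructed there is ours. It satisfies (N) by the strong trace theorem of [1], and it inherits (D) from the viscous approximations through the energy bound. We do not use this fact. For degenerate fluxes the zero-flux condition means (N) or (E); we do not claim that its distributional form alone suffices.

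The restriction to noncharacteristic data cannot simply be dropped from (d).

**Proposition 2.** *Let $d'=0$, $O=(0,1)$, $T=\frac12$, $g=0$, $A(u)=u$ and $B(u)=(u-\frac12)_+^3$. There are $c>0$ and data $u_b^\ell$, tending to $0$ in $L^1$ as $\ell\to0$, with the following property. Every $[0,1]$-valued $u\in C([0,T];L^1)$ satisfying (E) with datum $u_b^\ell$ has $\|u(t)\|_{L^1}\ge c(t-\ell^2)$.*

For this equation, no solution map that respects (E) and sends zero data to zero is $L^1$-continuous.

**Method.** The key point is Lemma 3: the zero-flux boundary term in the doubling of variables has the right sign already for *weak* traces. Moreover (P) is linear in $(f,m)$, so it survives weak limits. Thus we need neither an averaging lemma nor a strong trace theorem, and (N) is obtained as a conclusion. We build on the kinetic doubling of [11, 13], the reduction of generalised solutions in [12], the one-sided mollification of [14], and exponential boundary weights in the spirit of Otto [15].

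## 2. Preliminaries

**Meaning of (P).** Fix $\omega$. By (P), $p=\operatorname{div}_x(\sigma f)$ is a Radon measure. Take densities with respect to $m+\mu+|p|$ and minimise over rational $z$. The densities satisfy $|\dot p|^2\le\dot m\dot\mu$. Hence there is a field $q$ with
$$\operatorname{div}_x(\sigma f)=q\mu,\qquad m\ge|q|^2\mu .\tag{3}$$
Conversely, (3) implies (P). If $\mu=\delta_u$, then (3) says that $q=\operatorname{div}\int_0^u\sigma\in L^2_{\rm loc}$, that $\operatorname{div}\int_0^u\vartheta\sigma=\vartheta(u)q$ for continuous $\vartheta$, and that $m\ge|q|^2\delta_u$.

**Càdlàg versions.** The right side of (K) is càdlàg, and $0\le f\le1$. Using a countable dense set of test functions, we modify $f$ on a null set of times so that it is a.s. weak-* càdlàg and left-continuous at $T$. Each $f(t)$ and $f(t-)$ is still $[0,1]$-valued and nonincreasing in $\xi$. This version is adapted, and for each $\varphi$, (K) holds a.s. for all $t$. In particular the last term of (K) is adapted. We always use this version and set $f(0-)=f_0$.

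**Distance to $\Gamma_D$.** Fix $w=w(x'')\in C^2(\overline{O''})$, positive in $O''$ and equal to $\operatorname{dist}(x'',\partial O'')$ near $\partial O''$. For small $s_0$, the map $(x,s)\mapsto x-s\nu(x)$ parametrises $\{w<s_0\}$ by $\Gamma_D\times(0,s_0)$. Its Jacobian is $1+O(s)$, and there $w=s$ and $\nabla w=-\nu(x)$. If $d''=0$, put $w=1$.

Fix also a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on $[1,\infty)$.

**Weak traces.** Attach to each chart a probability density $\rho\in C_c^\infty(\mathbb R^d)$, and let $\rho_\varepsilon=\varepsilon^{-d}\rho(\cdot/\varepsilon)$. For a boundary chart we require $\rho(e)>0$, and we take the support so close to $e$ that $\bar{\mathcal G}+\varepsilon\operatorname{supp}\rho\subset\mathcal G$ for all $\varepsilon>0$. For small $\varepsilon$ and $x\in\bar U\cap\bar O$, put
$$F^\varepsilon(t,x,\xi)=\int f(t,y,\xi)\rho_\varepsilon(y-x)\,dy .$$
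This involves only $y$ in a compact subset of $O$.

A *weak trace* is a weak limit $\hat f$ of $F^{\varepsilon_j}$ in $L^2(\Omega\times(0,T)\times(\Gamma_N\cap U)\times(0,1))$, along some sequence $\varepsilon_j\to0$. Weak traces exist by boundedness. They are nonincreasing in $\xi$, so $\hat f(\xi)=\pi((\xi,1])$ for probability measures $\pi=\pi_{\omega,t,x}$ on $[0,1]$. We also call $\pi$ a weak trace.

## 3. Analysis at the boundary

Let $h$ be Lipschitz on $[0,1]$ with $h(0)=h(1)=0$. For a probability measure $\pi$ on $[0,1]$, put
$$H(k)=\int_{(k,1]}h\,d\pi,\qquad H^-(k)=\int_{[k,1]}h\,d\pi .$$
Call $\pi$ *admissible* if $\int h\,d\pi=0$ and $H(k)\ge0$ at every zero $k$ of $h$. Define
$$\Lambda(\pi_1,\pi_2)=\int_0^1h'(\xi)\,\pi_1((\xi,1])\,\pi_2([0,\xi])\,d\xi .$$

**Lemma 3.** *If $\pi_1,\pi_2$ are admissible, then $\Lambda(\pi_1,\pi_2)\ge0$. If $\pi$ is admissible and $\Lambda(\pi,\pi)=0$, then $\int|h|\,d\pi=0$.*

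*Proof.* We first show that $H,H^-\ge0$ everywhere for an admissible measure. If $h(k)\ge0$, let $k'\ge k$ be the first zero of $h$. Then $h\ge0$ on $[k,k']$, so $H(k),H^-(k)\ge H(k')\ge0$. If $h(k)<0$, let $k'<k$ be the last zero before $k$. Then $h\le0$ on $[k',k]$, and the same inequalities hold.

By Fubini's theorem and $\int h\,d\pi_2=0$,
$$
\Lambda(\pi_1,\pi_2)=\iint_{s<r}\big(h(r)-h(s)\big)\,\pi_1(dr)\pi_2(ds)=\int H_1\,d\pi_2+\int H_2^-\,d\pi_1\ge0 .
$$
If $\Lambda(\pi,\pi)=0$, then $H=H^-=0$ $\pi$-a.e. Splitting the square $(k,1]^2$ along its diagonal gives
$$H(k)^2=\int_{(k,1]}h\,(H+H^-)\,d\pi=0\qquad\text{for every }k.$$
Since also $h(0)=0$, the measure $h\pi$ vanishes. ∎

From now on $h(\xi)=A(\xi)\cdot\nu(x)$ with $x\in\Gamma_N$. Consider the condition

**(W)** Every weak trace is admissible for a.e. $(\omega,t,x)$.

**Lemma 4.** *Condition (N) holds if and only if every weak trace satisfies $\int|h|\,d\pi=0$ a.e. In particular, (N) implies (W).*

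*Proof.* We have $\int|h|\,d\pi=\int_0^1\partial_\xi|h|\,\hat f\,d\xi$, which is linear in $\hat f$. By weak compactness, the second property therefore says that, for every compact $S\subset\Gamma_N\cap U$,
$$\mathbb E\int_{(0,T)\times S}\int\rho_\varepsilon(y-x)\,\mu_{t,y}\big(|A\cdot\nu(x)|\big)\,dy\to0 .$$
Extend $\nu$ from $\partial\mathcal G$ so that it is constant along $e$. By continuity of translations in $L^1(e^\perp)$, replacing $\nu(x)$ by $\nu(y)$ changes this quantity by $o(1)$. The property becomes $\int Yk_{S,\varepsilon}\to0$, where
$$Y(y)=\mathbb E\int_0^T\mu_{t,y}(|A\cdot\nu(y)|)\,dt,\qquad k_{S,\varepsilon}(y)=\int_S\rho_\varepsilon(y-x)\,d\mathcal H^{d-1}(x).$$
Put $S_\varepsilon=\{x+se:x\in S,\ 0<s<\varepsilon\}$. Condition (N) says that $\int_{S_\varepsilon}Y=o(\varepsilon)$ for every $S$. If $S'$ is a compact neighbourhood of $S$ in $\Gamma_N\cap U$, then for small $\varepsilon$,
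$$k_{S,\varepsilon}\le\frac C\varepsilon1_{S'_{C\varepsilon}},\qquad k_{S',\varepsilon}\ge\frac c\varepsilon1_{S_\varepsilon\setminus S_{(1-c)\varepsilon}}.$$
The second bound uses $\rho(e)>0$. The first bound gives one implication. The second, summed over the scales $(1-c)^j\varepsilon$, gives the other. ∎

**Lemma 5.** *Condition (E) implies (W). If $u_b$ is noncharacteristic, it also implies (D).*

*Proof.* In both parts we pass to the limit in (E) weakly in $L^2(\Omega)$, which preserves nonnegativity.

*Proof of (W).* Take a boundary chart and $0\le\psi\in C_c^\infty(U)$. Put $\phi_\varepsilon=\rho_\varepsilon*(\psi1_{\mathcal G^c})$. In $O$, this function is bounded and supported in a set of measure $O(\varepsilon)$ away from $\Gamma_D$. On $\Gamma_N$ it equals $\rho_\varepsilon*\psi$, which tends to $\psi$ uniformly. Since $1_{\mathcal G^c}$ does not depend on $x''$,
$$L\phi_\varepsilon=\rho_\varepsilon*\big(\psi\,a\cdot\nu\,\mathcal H^{d-1}|_{\Gamma_N}\big)+\rho_\varepsilon*(1_{\mathcal G^c}L\psi).$$
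The last term tends to $0$ in $L^1(O\times(0,1))$. The stochastic integral in (E) tends to $0$ by Itô's isometry. So every weak trace satisfies
$$\int_{\Sigma_N}\alpha\psi\int_0^1\big(\eta'h'\hat f+\eta''|h|\big)\,d\xi\ge0 .$$
Using countable dense families of $\alpha,\psi,\eta$, we find that for a.e. $(\omega,t,x)$ the inner integral is nonnegative for all convex $\eta\in C^2$. Taking $\eta=\pm\xi$ gives $\int h\,d\pi=0$, and hence $H(0)=H(1)=0$. If $0<k<1$ and $h(k)=0$, let $\eta$ approximate $(\xi-k)_+$. We get $0\le\int_k^1h'\hat f\,d\xi=H(k)$.

*Proof of (D).* Let $\kappa(s)=(1-s/2)_+$ for $s\ge0$, and define $\zeta$ by $\zeta(0)=0$ and $\zeta'(s)=\int_s^\infty\kappa$. For $0\le\psi\in C^2(\bar O)$, use $\phi_\varepsilon=\varepsilon\zeta(w/\varepsilon)\psi$ in (E). Then $\phi_\varepsilon=O(\varepsilon)$, $-\partial_\nu\phi_\varepsilon=\psi$ on $\Gamma_D$, and
$$L\phi_\varepsilon=-\varepsilon^{-1}\kappa(w/\varepsilon)\,\psi\,\nabla w\cdot b\nabla w+o_{L^1}(1).$$
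Let $\check f$ be any weak limit of $\int_0^2\kappa(s)f(t,x-\varepsilon s\nu,\xi)\,ds$ on $\Omega\times\Sigma_D\times(0,1)$. As above, for a.e. $(\omega,t,x)$ and all convex $\eta$,
$$\int_0^1\eta'\,(\nu\cdot b\nu)\,(1_{\xi<u_b}-\check f)\,d\xi\ge0 .$$
Letting $\eta'\to\operatorname{sgn}(\xi-u_b)$ gives $\int_0^1(\nu\cdot b\nu)|\check f-1_{\xi<u_b}|\,d\xi=0$.

Since $u_b$ is noncharacteristic, $\nu\cdot b\nu$ has positive integral over every interval in $[0,1]$ with endpoint $u_b$. As $\check f$ is nonincreasing, it follows that $\check f=1_{\xi<u_b}$. Finally,
$$\mu(|\cdot-u_b|)=\int_0^1\operatorname{sgn}(\xi-u_b)(f-1_{\xi<u_b})\,d\xi$$
is affine in $f$, and $\kappa\ge\frac12$ on $[0,1]$. This gives (D). ∎

## 4. Comparison

Let $\mu_1,\mu_2$ satisfy (K) and (P). Fix a chart, a function $0\le\phi\in C_c^2(U)$, and small $\varepsilon_1,\varepsilon_2>0$. Write $F_i=F_i^{\varepsilon_i}$.

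Let $j_\delta$ be a standard even mollifier on $\mathbb R$, supported in $[-\delta,\delta]$. For a function or measure $\Phi_i$ associated with $\mu_i$, put
$$[\Phi_i](x,\xi)=\big\langle\Phi_i,\rho_{\varepsilon_i}(\cdot-x)\,j_\delta(\cdot-\xi)\big\rangle .$$
Set $G_i=[f_i]$ and $X^\delta(t)=\langle G_1(t)\bar G_2(t),\phi\rangle$, where a bar always means "one minus".

**Lemma 6.** *Almost surely, for all $t$,*
$$X^\delta(t)\le X^\delta(0-)+\int_0^t(\mathcal D+r^\delta)\,ds+\mathcal M^\delta(t).\tag{4}$$
*Here $\mathcal M^\delta$ is a continuous martingale starting at $0$, $r^\delta$ is adapted with $\mathbb E\int_0^T|r^\delta|\,dt\to0$ as $\delta\to0$, and*
$$\mathcal D=\langle F_1\bar F_2,L\phi\rangle-\int_{\Gamma_N}\phi\int_0^1a\cdot\nu\,F_1\bar F_2\,d\xi .$$

*Proof.* By (K), for each $(x,\xi)$,
$$
dG_i=\Big(-\operatorname{div}[af_i]+D^2:[bf_i]-\tfrac12\partial_\xi[|g|^2\mu_i]\Big)dt+\sum_k[g_k\mu_i]\,d\beta_k+\partial_\xi[m_i](dt).
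$$
Apply the semimartingale product rule to $G_1\bar G_2$ and integrate against $\phi\,dx\,d\xi$. The kernels are smooth and compactly supported, so the ordinary and stochastic Fubini theorems apply. The stochastic integrals have bounded integrands and form $\mathcal M^\delta$. Put $R_i=-\partial_\xi G_i$. Then $R_i\ge0$ at all times, and $R_i=[\mu_i]$ for a.e. time.

*Kinetic measures.* Including the covariation of the jumps, these terms are
$$\bar G_2(s)\,\partial_\xi[m_1](ds)-G_1(s-)\,\partial_\xi[m_2](ds).$$
Integration by parts in $\xi$ turns them into $-R_2(s)[m_1](ds)-R_1(s-)[m_2](ds)$. By (3) and the Cauchy–Schwarz inequality $|[q_i\mu_i]|^2\le[|q_i|^2\mu_i][\mu_i]$, this is at most
$$
-\big([\mu_2][|q_1|^2\mu_1]+[\mu_1][|q_2|^2\mu_2]\big)ds\le-2\operatorname{div}[\sigma f_1]\cdot\operatorname{div}[\sigma f_2]\,ds.\tag{5}
$$

*Itô terms.* After integration by parts in $\xi$, these are
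$$\tfrac12[|g|^2\mu_1][\mu_2]+\tfrac12[\mu_1][|g|^2\mu_2]-\sum_k[g_k\mu_1][g_k\mu_2].$$
Their $\xi$-integral is the average of $\frac12|g(r_1)-g(r_2)|^2(j_\delta*j_\delta)(r_1-r_2)$ against a probability measure in $(r_1,r_2)$ that does not depend on $\delta$. By (H4), this integrand is at most $C1_{0<|r_1-r_2|\le2\delta}$. These terms tend to $0$ by dominated convergence.

*Remaining terms.* For bounded measurable $c(\xi)$ and any $x$-derivative $\partial$, we have $\partial[cf_i]=j_\delta*(c\,\partial F_i)\to c\,\partial F_i$, boundedly and a.e. Hence the flux terms, the diffusion terms and the right side of (5) converge to
$$
-a\cdot\nabla(F_1\bar F_2)+\bar F_2\,b:D^2F_1-F_1\,b:D^2F_2-2\nabla F_1\cdot b\nabla F_2=(-a\cdot\nabla+b:D^2)(F_1\bar F_2).
$$
Integrate this by parts against $\phi$. The second-order part gives no boundary term, because it acts only in $x''$ and $\phi$ vanishes near $\Gamma_D$. The result is $\mathcal D$. ∎

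Take expectations in (4) and let $\delta\to0$. Then let $\varepsilon_1\to0$, and afterwards $\varepsilon_2\to0$, along sequences defining any given weak traces $\pi_1,\pi_2$. In the interior, $F_i\to f_i$ strongly. The boundary term is affine in each $F_i$ separately, so the successive weak limits pass through it. We obtain
$$
\mathbb E\langle f_1\bar f_2(t),\phi\rangle+\mathbb E\int_0^t\!\int_{\Gamma_N}\phi\,\Lambda(\pi_1,\pi_2)\le\mathbb E\langle f_1\bar f_2(0-),\phi\rangle+\mathbb E\int_0^t\langle f_1\bar f_2,L\phi\rangle\,ds.\tag{6}
$$

**Proposition 7.** *Let $\mu_1,\mu_2$ satisfy (K), (P), (W) and (D), with data $(u_{0,i},u_{b,i})$. Put*
$$\mathcal E(t)=\mathbb E\langle f_1\bar f_2(t),1\rangle,\quad \mathcal E_0=\mathbb E\|(u_{0,1}-u_{0,2})_+\|_{L^1},\quad \Delta=\mathbb E\|(u_{b,1}-u_{b,2})_+\|_{L^1}.$$
*Then $\mathcal E(t)\le\mathcal E_0+C(\lambda+\theta(\lambda)+\Delta/\lambda)$ for $0<\lambda\le1$. If $\Delta=0$, then $\mathcal E(t)\le\mathcal E_0$.*

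*Proof.* By Lemma 3 we may drop the boundary term in (6). By a partition of unity in $x'$, the resulting inequality holds for every $0\le\phi=\phi(x'')\in C_c^2(O'')$. If $d''=0$, take $\phi=1$ and the proof is complete. Otherwise put
$$J(r)=\mathbb E\int_0^T\langle f_1\bar f_2,1_{w<r}\rangle\,dt\le Cr .$$
We have
$$\int f_1\bar f_2\,d\xi=\iint(r_1-r_2)_+\,\mu_1(dr_1)\mu_2(dr_2)\le(u_{b,1}-u_{b,2})_++\sum_i\mu_i(|\cdot-u_{b,i}|).$$
Hence (D) gives $\limsup_{r\to0}J(r)/r\le\Delta$.

For $0<\varepsilon\le1$ let $\phi_\varepsilon=1-e^{-w/\varepsilon}$, and put $C_0=1+\|Lw\|_\infty$. Then
$$
L\phi_\varepsilon=\frac{e^{-w/\varepsilon}}\varepsilon\Big(Lw-\frac{\nabla w\cdot b\nabla w}\varepsilon\Big)\le\frac{C_0}\varepsilon e^{-w/\varepsilon}\,1_{\{\nabla w\cdot b\nabla w<C_0\varepsilon\}}=:\Psi_\varepsilon .
$$
For $r<\varepsilon$,
$$L\big(\chi(w/r)\phi_\varepsilon\big)\le\Psi_\varepsilon+\frac C{\varepsilon r}1_{w<r}.$$
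Use the test function $\chi(w/r)\phi_\varepsilon$ and let $r\to0$. Since $\int_O(1-\phi_\varepsilon)\le C\varepsilon$,
$$\mathcal E(t)\le\mathcal E_0+C\varepsilon+\frac{C\Delta}\varepsilon+\mathbb E\int_0^T\langle f_1\bar f_2,\Psi_\varepsilon\rangle\,ds.\tag{7}$$
Using $f_1\bar f_2\le1$ and normal coordinates, the last term is at most $C(\theta(C_0\varepsilon)+\varepsilon)$. Choosing $\varepsilon=\lambda/C_0$ proves the first claim.

The last term of (7) is also at most $C_0\int_0^\infty e^{-s}\varepsilon^{-1}J(\varepsilon s)\,ds$. If $\Delta=0$, this tends to $0$ with $\varepsilon$ by dominated convergence. ∎

**Proposition 8.** *If $\mu$ satisfies (K), (P), (W) and (D), then $\mu=\delta_u$ for a kinetic solution $u$ whose paths lie in $C([0,T];L^p)$ for all $p<\infty$.*

*Proof.* Proposition 7 with $\mu_1=\mu_2=\mu$ gives $f\bar f=0$ a.e., so $\mu=\delta_u$. Now use (6) with $\pi_1=\pi_2=\pi$, an arbitrary weak trace. It gives $\mathbb E\int_{\Sigma_N}\phi\,\Lambda(\pi,\pi)\le0$. Lemmas 3 and 4 yield (N).

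For continuity, use (4) in an interior chart, with $\mu_1=\mu_2$ and $\varepsilon_1=\varepsilon_2=\varepsilon$. Replace $\mathcal D+r^\delta$ by its absolute value. The right side is then a submartingale dominating $X^\delta\ge0$. Doob's inequality gives, for $c>0$,
$$c\,\mathbb P\big(\sup_tX^\delta(t)>c\big)\le\mathbb EX^\delta(0-)+\mathbb E\int_0^T|\mathcal D+r^\delta|\,dt .$$
Since $f_0\bar f_0=0$ and $f\bar f=0$ a.e., the right side tends to $0$ as $\delta\to0$ and then $\varepsilon\to0$. So $\sup_tX^\delta\to0$ a.s. along some sequence $(\varepsilon,\delta)\to0$. Using countably many $\phi$, we conclude that a.s., for *all* $t$, both $f(t)$ and $f(t-)$ are indicator functions. Write them as $1_{u(t)>\xi}$ and $1_{u^-(t)>\xi}$.

If $\varphi$ is independent of $\xi$ near $[0,1]$, the $m$-term in (K) vanishes. Thus $u(t)=u^-(t)$ for all $t$, so $f$ is weak-* continuous and $u(0)=u_0$. Consequently $u$ is weakly continuous in $L^2$, and $\|u(t)\|_{L^2}^2=\int_O\int_0^12\xi f(t)\,d\xi\,dx$ is continuous. Hence $u\in C([0,T];L^2)$. Boundedness gives the other exponents. ∎

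## 5. Existence

**Proposition 9.** *For all data there is a Young measure satisfying (K), (P) and (E).*

We use two standard facts about a Hilbert triple $V\subset L^2\subset V^*$.

First, let $\mathcal A:V\to V^*$ and $\mathcal B:L^2\to L^2(O;\ell^2)$ be progressively measurable, uniformly Lipschitz, and square integrable in $(\omega,t)$ at $0$. Suppose that
$$\langle\mathcal Av_1-\mathcal Av_2,v_1-v_2\rangle\le-c\|v_1-v_2\|_V^2+C\|v_1-v_2\|_{L^2}^2 .$$
Then $dv=\mathcal Av\,dt+\mathcal Bv\cdot d\beta$, with a square-integrable initial value, has a unique solution in $L^2(\Omega;C([0,T];L^2)\cap L^2(0,T;V))$. This is the Pardoux–Krylov–Rozovskii theorem [16, Ch. 4].

Second, for the space $V$ below, Itô's formula holds for the functionals $\|v\|_{L^2}^2$ and $\int\eta(v)\phi$. It applies to every process in $L^2(\Omega\times(0,T);V)$ with square-integrable drift in $V^*$ and square-integrable noise coefficient [17]. Here $\eta\in C^2(\mathbb R)$ has bounded second derivative, and $\phi\in C^1(\bar O)$ vanishes near $\Gamma_D$.

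*Proof of Proposition 9.*

**Step 1: approximate problem.** Extend $A$ continuously by constants outside $[0,1]$. Let $\sigma_n$ be mollifications of $\sigma$, and put $b_n=\sigma_n^2$. Let $g^n$ be the piecewise linear interpolant of $g$ with mesh $1/n$, extended by zero. Then $\sigma_n\to\sigma$ boundedly and a.e., and $g^n\to g$ uniformly.

Call an adapted $[0,1]$-valued element of $L^2(\Omega;H^1(Q))$ a *lifting*. Traces of liftings are $L^1$-dense among boundary data. Indeed, consider products $Y\alpha(t)\psi(x)$, with $Y$ bounded and $\mathcal F_s$-measurable, $\alpha,\psi$ smooth, and $\alpha=0$ on $[0,s]$. Their finite sums are dense among predictable functions, and can be truncated to $[0,1]$.

Take any liftings $Z_n$ whose traces converge to $u_b$ in $L^1$, and any initial data $u_0^n\to u_0$ in $L^1$. Let $V=\{\psi\in H^1(O):\psi|_{\Gamma_D}=0\}$. For a delay $\tau\in(0,1)$, put
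$$\tilde u(t)=u((t-\tau)_+),\qquad M=b_n(\tilde u)+n^{-1}I_d.$$
We seek $u=Z_n+v$, with $v$ taking values in $V$ and $u(0)=u_0^n$, such that
$$d(u,\psi)=(A(u)-M\nabla u,\nabla\psi)\,dt+\sum_k(g^n_k(u),\psi)\,d\beta_k\qquad(\psi\in V).\tag{8}$$
On each interval $[j\tau,(j+1)\tau]$, the matrix $M$ is already known, adapted, bounded and uniformly elliptic. The first fact above therefore solves (8) interval by interval.

For $\phi\in C^1(\bar O)$ vanishing near $\Gamma_D$, apply Itô's formula to $\chi(w/r)u$ with $r$ small. This gives
$$
\begin{aligned}
d\int\eta(u)\phi={}&\int\Big((A(u)-M\nabla u)\cdot\nabla(\eta'(u)\phi)+\tfrac12\eta''(u)|g^n(u)|^2\phi\Big)dt\\
&+\sum_k\int\eta'(u)g_k^n(u)\phi\;d\beta_k .
\end{aligned}\tag{9}
$$
By Hardy's inequality, multiplication by $\chi(w/r)$ converges strongly to the identity on $V$. So (9) extends to every $\phi\in C^1(\bar O)$ for which $\eta'(u)\phi$ takes values in $V$.

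**Step 2: estimates.** In (9) take $\phi=1$ and a convex $\eta\ge0$ vanishing exactly on $[0,1]$. The noise terms vanish. The flux term equals $\int A(1)\cdot\nabla(\eta'(u))_+$. It is zero because $A(1)\cdot\nu=0$ on $\Gamma_N$ and $\eta'(u)=0$ on $\Gamma_D$. Hence $0\le u\le1$.

Next apply Itô's formula to $\|v\|_{L^2}^2$. The term $\int A(u)\cdot\nabla u=\int_{\partial O}\nu\cdot\int_0^uA$ is bounded. Young's inequality gives
$$\mathbb E\int_QM\nabla u\cdot\nabla u\le C\big(1+\mathbb E\|Z_n\|^2_{H^1(Q)}\big),\tag{10}$$
with $C$ independent of $n$ and $\tau$.

By (8) and (10), $\mathbb E\int_\tau^T\|v(t)-v(t-\tau)\|_{V^*}^2\,dt\le C_n\tau$. Since $\|\cdot\|_{L^2}^2\le\|\cdot\|_V\|\cdot\|_{V^*}$, we get $u-\tilde u\to0$ in $L^2(\Omega\times Q)$ as $\tau\to0$, for fixed $n$. We can therefore choose $\tau$ so that
$$\varrho_n=\frac1n+\int_Q\big(|\sigma_n(\tilde u)-\sigma_n(u)|+|b_n(\tilde u)-b_n(u)|\big)|\nabla u|$$
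satisfies $\mathbb E\varrho_n\le2/n$. Call the resulting solution $u_n$, and put $m_n=(M\nabla u_n\cdot\nabla u_n)\,\delta_{u_n}$.

**Step 3: entropy balance.** Let $\phi\in C^2(\bar O)$ vanish on $\Gamma_D$, let $\alpha\in C^1[0,T]$, and normalise $\eta(0)=0$. In (9) use
$$A(u)\cdot\nabla(\eta'(u)\phi)=\operatorname{div}\Big(\phi\int_0^u\eta''A\Big)+\nabla\phi\cdot\int_0^u\eta'a .$$
In the term $\eta'(u)M\nabla u\cdot\nabla\phi$, replace $b_n(\tilde u)$ by $b_n(u)$, at a cost $O(\varrho_n)$, and integrate by parts. The artificial viscosity contributes $n^{-1}\big(\int_O\eta(u)\Delta\phi-\int_{\partial O}\eta(u)\partial_\nu\phi\big)=O(1/n)$. We obtain
$$
\begin{aligned}
m_n(\alpha\phi\eta'')={}&-\Big[\alpha\int_O\eta(u_n)\phi\Big]_0^T+I_n(\alpha,\phi,\eta)+\int_{\Sigma_N}\alpha\phi\int_0^{u_n}\eta''A\cdot\nu\,d\xi\\
&-\int_{\Sigma_D}\alpha\,\partial_\nu\phi\int_0^{Z_n}\eta'\,\nu\cdot b_n\nu\,d\xi+O(\varrho_n).
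\end{aligned}\tag{11}
$$
Here $I_n$ is $I$ formed with $\delta_{u_n}$, $b_n$ and $g^n$.

Let $\Omega_n=\{\varrho_n\le1\}$, so that $\mathbb P(\Omega_n)\to1$. Taking $\alpha=1$, $\phi=w$ and $\eta=\xi^2/2$ in (11) shows that $1_{\Omega_n}m_n(w)$ is bounded in $L^2(\Omega)$.

Finally, expand $|\sigma_n(\tilde u_n)\nabla u_n+z|^2\ge0$ and use the chain rule. For $0\le\psi\in C_c^\infty(Q\times\mathbb R)$,
$$m_n(\psi)-2\int_Q\int_0^{u_n}\sigma_nz\cdot\nabla_x\psi\,d\xi+|z|^2\int_Q\psi(t,x,u_n)\ge-C_{\psi,z}\,\varrho_n .\tag{12}$$

**Step 4: weak limits.** Along a subsequence, $1_{u_n>\xi}$ converges weakly in the predictable subspace of $L^2(\Omega\times Q\times(0,1))$. The limit $f$ is nonincreasing in $\xi$, so it defines a Young measure $\mu$. We have $\Theta(u_n)\rightharpoonup\mu(\Theta)$ for every continuous $\Theta$, first for $\Theta\in C^1$ and then by uniform approximation.

Apply the Banach–Alaoglu theorem to $1_{\Omega_n}wm_n$ in the dual of $L^2(\Omega;C(\bar Q\times[0,1]))$, using the countably generated $\sigma$-field that these random measures generate. Divide the limit by $w$ and restrict it. This gives a random measure $m\ge0$ such that, along a further subsequence,
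$$1_{\Omega_n}m_n(\psi)\rightharpoonup m(\psi)\quad\text{in }L^2(\Omega),\qquad\psi\in C_c([0,T)\times O\times[0,1]).$$

The Itô integral is a bounded linear map, hence weakly continuous. So $I_n\rightharpoonup I$ in $L^2(\Omega)$. Multiplication by $1_{\Omega_n}$ does not alter weak limits, and $1_{\Omega_n}\varrho_n\to0$ in $L^2(\Omega)$. We may therefore multiply (11) and (12) by $1_{\Omega_n}$ and pass to the limit.

- For $\alpha\in C_c^1[0,T)$ and $\phi\in C_c^\infty(O)$, (11) gives $m(\alpha\phi\eta'')=\alpha(0)\int\eta(u_0)\phi+I(\alpha,\phi,\eta)$. This is (K) for $\varphi=\phi\eta'$, tested against $-\alpha'$. General $\varphi$ follow by density.
- Inequality (12), for countable dense families of $\psi$ and $z$, gives (P).
- For $\alpha,\phi,\eta$ as in (E), use $m_n\ge0$ and $\int_0^{u_n}\eta''A\cdot\nu\le\int_0^1\eta''|A\cdot\nu|$ in (11). The limit is (E). ∎

## 6. Proof of Theorem 1

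Proposition 9, Lemma 5 and Proposition 8 give a kinetic solution $u$ with continuous paths, which satisfies (E).

By Lemma 4, every kinetic solution satisfies (W). Proposition 7 then gives (c), and hence uniqueness. If $u_b$ is the trace of a lifting $Z$, take $Z_n=Z$; then (10) bounds the expected mass of $m$. This proves (a).

By Lemma 5 and Proposition 8, any Young measure satisfying (K), (P) and (E) comes from a kinetic solution, so it equals $\delta_u$. This proves (b).

For (d), note that by (b) every approximating sequence of §5 satisfies $u_n\rightharpoonup u$ and $u_n^2\rightharpoonup u^2$. It therefore converges to $u$ strongly in $L^2(\Omega\times Q)$.

Apply this to each pair $(u_0^j,u_b^j)$. Choose an approximate solution $\hat u^j$ of index $n_j\ge j$, with initial value $u_0^j$, such that $\hat u^j$ is within $1/j$ of $u^j$ and its boundary datum is within $1/j$ of $u_b^j$, both in $L^1$. Then $(\hat u^j)$ is an approximating sequence for $(u_0,u_b)$. Hence $\hat u^j\to u$, and so $u^j\to u$, in $L^1(\Omega\times Q)$.

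Now apply (7) to $(u^j,u)$ and to $(u,u^j)$, using $\Psi_\varepsilon\le C_0/\varepsilon$. For every $\varepsilon\in(0,1]$,
$$\limsup_j\ \sup_t\mathbb E\|u^j(t)-u(t)\|_{L^1}\le C\varepsilon .$$
This proves (d) when $d''>0$. When $d''=0$, it follows directly from (c). ∎

## 7. Proof of Proposition 2

Let $0<\ell<\frac12$ and $P_j=[3j\ell,\,3j\ell+\ell^2]$ for $j\ge0$. Put $u_b^\ell(t,0)=1$ for $t\in\bigcup_jP_j$, and $u_b^\ell=0$ elsewhere. Then $\|u_b^\ell\|_{L^1}\le C\ell$.

Fix $0\le\psi\in C_c^2[0,1)$ with $\psi(0)=0$ and $\psi'(0)=1$, and let $\phi=\psi(\cdot/\ell)$. For $P_j\subset[0,T]$, condition (E) with $\eta=\pm\xi$ gives
$$\Big[\int u\phi\,dx\Big]_{3j\ell}^{3j\ell+\ell^2}=\int_{P_j}\int\big(u\phi'+B(u)\phi''\big)\,dx\,dt+\ell B(1).$$
Since $0\le B(u)\le u$ and $|P_j|=\ell^2$, it follows that $\ell B(1)\le C\max_{t\in P_j}\int_0^\ell u(t)\,dx$. Put $v=\min(u,\frac12)\ge u/2$. Then $\int_0^\ell v(t_j)\,dx\ge c_0\ell$ for some $t_j\in P_j$, with $c_0>0$ independent of $j$ and $\ell$.

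Letting $\eta\to(\frac12-\xi)_+$ in (E) gives $\partial_tv+\partial_xv\ge0$ in $Q$. Therefore
$$\int_{t-t_j}^{t-t_j+\ell}v(t,x)\,dx\ge c_0\ell\qquad(t_j\le t\le T).$$
These intervals lie in $[0,1]$. They are disjoint because $t_{j+1}-t_j\ge2\ell$. At least $(t-\ell^2)/(3\ell)$ of the $P_j$ lie in $[0,t]$. Summing over them gives $\|u(t)\|_{L^1}\ge\frac{c_0}3(t-\ell^2)$. ∎
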